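\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathcal H^{p}_{FIO}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathfrak M}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Wave maps and Hardy spaces for FIOs]{Wave maps with initial data in Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

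\begin{document}

\begin{abstract}
For all $n\ge2$ and $1\le p\le\infty$, we prove that the wave maps equation on $\R^{1+n}$ is analytically locally well posed in Besov spaces over the Hardy spaces for Fourier integral operators $\Hp$, at every regularity above $\max(\frac np,\frac n2)-\frac{n-1}{2}|\frac1p-\frac12|$. This fails at every regularity below that number. For $p\ne2$ the data need not lie in the critical Sobolev space $H^{n/2}$, even locally, and for $p\in\{1,\infty\}$ they can miss it by almost $\frac{n-1}4$ derivatives.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions $n\ge2$ the wave group acts on $L^p(\R^n)$ only for $p=2$. For other $p$ it loses $2s(p)$ derivatives \cite{Mi,Pe}, where
\[
s(p):=\frac{n-1}{2}\Big|\frac1p-\frac12\Big|,
\]
and the same loss occurs for general Fourier integral operators (FIOs) \cite{SSS}. The obstruction persists for nonlinear hyperbolic equations \cite{Ra}.

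For linear equations, a way around it is provided by the Hardy spaces $\Hp$, due to Smith \cite{Sm} for $p=1$ and to Hassell, Portal and Rozendaal \cite{HPR} in general. They are invariant under FIOs of order zero, and they differ from $L^p$ by $s(p)$ derivatives in either direction. Rozendaal \cite{Ro1} described their norms through $L^p$ norms of parabolic frequency localizations (see \cite{FLRS} for the endpoints). This description has led to results on rough coefficients \cite{HR} and on local smoothing \cite{Ro2}. Nonlinear applications began with Rozendaal and Schippa \cite{RS}, see also \cite{HPRY}. They concern power nonlinearities, for which Duhamel's formula gains a full derivative.

Here we treat an equation in which no derivative is gained. Let $\Omega\subseteq\R^d$ be open with $0\in\Omega$, let $\Gamma^i_{jk}$ be real analytic on $\Omega$, and consider
\begin{equation}\label{eq:WM}
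\Box u^i+\sum_{j,k}\Gamma^i_{jk}(u)\,Q_0(u^j,u^k)=0,\qquad u[0]=f.
\end{equation}
Here $\Box=\partial_t^2-\Delta$, $Q_0(u,v)=\partial_tu\,\partial_tv-\nabla u\cdot\nabla v$ and $u[t]=(u(t),\partial_tu(t))$. This includes wave maps into an analytic Riemannian manifold, written in a chart or in an analytic isometric embedding.

Klainerman and Machedon \cite{KM} and Klainerman and Selberg \cite{KS1} proved that \eqref{eq:WM} is locally well posed in $H^s\times H^{s-1}$ for $s>n/2$. The scaling exponent $s=n/2$ was reached for wave maps by Tataru \cite{Ta1,Ta2} and Tao \cite{Tao}. For $n=1$ there are also theories in $W^{1,1}$ \cite{KT} and in H\"older spaces \cite{BLS}, which rely on the fact that one-dimensional waves move by translation. Our results give counterparts of the $L^1$-based and $L^\infty$-based local theories in every dimension.

We use the Besov space $\B^s_p$ over $\Hp$, whose norm is equivalent to $\sum_\lambda\lambda^s\|P_\lambda f\|_{\Hp}$ for a Littlewood--Paley decomposition $(P_\lambda)$. With $\mathcal H^{s,p}_{FIO}=\langle D\rangle^{-s}\Hp$ and $\e>0$, one has
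\begin{equation}\label{eq:embed}
\mathcal H^{s+\e,p}_{FIO}\subseteq\B^s_p\subseteq\mathcal H^{s,p}_{FIO},\qquad B^{s+s(p)}_{p,1}\subseteq\B^s_p\subseteq B^{s-s(p)}_{p,1}.
\end{equation}
Set $\D^s_p:=\B^s_p\times\B^{s-1}_p$. We call the elements of the dense subspace $\bigcap_{s}\D^s_p$ \emph{smooth data}. Let
\[
s_*(p):=\max\Big(\frac np,\frac n2\Big)-s(p).
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$, $p\in[1,\infty]$ and $s>s_*(p)$. Let $g=(g_0,g_1)\in\D^s_p$, where $g_0$ takes values in a compact subset of $\Omega$. If $p=\infty$, assume that $g$ has compact support. Then there are a $T>0$, a neighborhood $\mathcal U$ of $g$ in $\D^s_p$, and a real analytic map
\[
\Phi:\mathcal U\to C([0,T];\D^s_p)
\]
with the following property. For all smooth $f\in\mathcal U$, \eqref{eq:WM} has a unique smooth solution $u$ on $[0,T]\times\R^n$, and $\Phi(f)(t)=u[t]$. If $g=0$, one can take $T=1$.
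\end{theorem}

Thus $\Phi$ is the unique continuous extension of the classical flow. The exponent is optimal.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $p\in[1,\infty]$, $s<s_*(p)$ and $T\in(0,1]$. For wave maps into $S^2$, the classical flow $u[0]\mapsto u[T]$ does not agree near zero with any $C^3$ map on $\D^s_p$. For a suitable system \eqref{eq:WM}, it is unbounded on every neighborhood of zero in $\D^s_p$.
\end{theorem}

The space $\B_p^{s_*(p)+\e}$ is contained in $H^{n/2-s(p)+\e}_{\rm loc}$, and in no smaller local $L^2$-Sobolev space. One sees the latter by testing on a single wave packet for $p\le2$, and on a sum of plane waves in all directions for $p\ge2$. So for each $p\ne2$, Theorem \ref{thm:main} covers data that are supercritical for the Sobolev theory. For $p=1$ and $p=\infty$ their Sobolev regularity goes down to $\frac{n+1}4$, and for $n=2$ they can have infinite local energy. For $n\ge3$ the solutions lie in $H^1_{\rm loc}$ and satisfy \eqref{eq:WM} in the sense of distributions. We know of no earlier well-posedness result for wave maps in these spaces with $p\neq 2$.

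The proof interpolates the Picard iterates between $p=1$, $p=2$ and $p=\infty$. The case $p=2$ is known, and the other two require different constructions.

For $p=1$ we use sums of integrable functions with space-time spectrum in ellipsoids. We single out a class of ellipsoids that is closed under the sums that arise from products. A function with spectrum in such an ellipsoid splits into a part on which $\Box$ is elliptic, and a part of at most half the norm which is carried by smaller ellipsoids of the same class. Iterating this inverts the wave operator. The use of Lorentz rescaling in an induction on scales follows Wolff \cite{Wo}.

For $p=\infty$ we measure functions on thin strips in null hyperplanes, where waves traveling in different directions are orthogonal. Solutions are sums of almost free waves multiplied by functions of lower frequency. Norms in null frames go back to Tataru \cite{Ta1}. The product structure is inspired by the renormalization in \cite{Tao} and by paracontrolled distributions \cite{GIP}, and atomic norms involving $\Box v$ appear in \cite{GJT}.

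Section \ref{sec:prelim} contains the definitions. Sections \ref{sec:one} and \ref{sec:infty} treat $p=1$ and $p=\infty$. In Section \ref{sec:main} we prove both theorems, and we deduce that wave maps obey the sharp linear $L^p$ regularity estimate.

\subsection{Notation}
We fix $n\ge2$ and set $m:=\frac{n-1}2$ and $\Sigma:=[0,1]\times\R^n$. The variable dual to $z=(t,x)$ is $\zeta=(\tau,\xi)$. We write $Q(\zeta):=\tau^2-|\xi|^2$ and $\hat\xi:=\xi/|\xi|$, and $B$ is the closed unit ball of $\R^{1+n}$. The \emph{spectrum} of a function is the support of its Fourier transform. The free wave with data $f$ is $\W f$, and $\Box^{-1}F$ solves $\Box u=F$ with $u[0]=0$. The operator $\Box_1:=e^{-t}\Box e^t=\Box+2\partial_t+1$ has symbol
\[
\wp(\zeta):=1+2i\tau-Q(\zeta),\qquad |\wp(\zeta)|=\langle\tau-|\xi|\rangle\langle\tau+|\xi|\rangle\ge1.
\]
We fix an $\eta_0\in\mathcal S(\R)$ with spectrum in $[-1,1]$ and no zeros on $[0,1]$.

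\section{Function spaces}\label{sec:prelim}

In this section we give a concrete norm on $\B^s_p$, and we isolate the properties needed of a space of solutions.

\subsection{Spaces of initial data}
For $\lambda\in\{1,2,4,\dots\}$ let $P_\lambda=\psi_\lambda(D)$ be a Littlewood--Paley decomposition of $\R^n$, with $\psi_\lambda$ supported in $\{\lambda/2\le|\xi|\le2\lambda\}$ for $\lambda\ge2$. Let $P_\lambda=\sum_\theta P_{\lambda,\theta}$ be the second dyadic decomposition \cite[Chapter IX]{St}. Here $\theta$ runs over a maximal $\lambda^{-1/2}$-separated subset of $S^{n-1}$, and $P_{\lambda,\theta}$ localizes to the \emph{sector} where $|\hat\xi-\theta|\lesssim\lambda^{-1/2}$. We do not decompose $P_1$.

For $\lambda\ge2$ and $N\ge0$, the kernel of $e^{\pm it|D|}P_{\lambda,\theta}$ is bounded by
\begin{equation}\label{eq:kernel}
C_N\langle t\rangle^{C_N}\lambda^{\frac{n+1}2}\big(1+\lambda|\theta\cdot x\pm t|+\lambda^{1/2}|x\pm t\theta|\big)^{-N}.
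\end{equation}
One may insert a symbol of order zero, or replace $P_{\lambda,\theta}$ by a slightly wider multiplier $\tilde P_{\lambda,\theta}$ with $\tilde P_{\lambda,\theta}P_{\lambda,\theta}=P_{\lambda,\theta}$. For $\lambda=1$ one uses instead that $\cos(t|\xi|)$ and $\sin(t|\xi|)/|\xi|$ are smooth.

Set
\[
|f|_{\lambda,s}:=\lambda^{s+m(\frac12-\frac1p)}\big\|(P_{\lambda,\theta}f)_\theta\big\|_{\ell^p(L^p)},\qquad\|f\|_{\B^s_p}:=\sum_\lambda|f|_{\lambda,s}.
\]
This agrees with the description in the introduction, by \cite[Proposition 4.1]{Ro2} and, for $p=\infty$, duality. For a pair $f=(f_0,f_1)$ we write $|f|_{\lambda,s}:=|f_0|_{\lambda,s}+|f_1|_{\lambda,s-1}$. The inequalities of Bernstein and H\"older give
\begin{equation}\label{eq:gamma}
\|P_\lambda f\|_\infty\lesssim\lambda^{-\gamma(s)}|f|_{\lambda,s},\qquad\gamma(s):=s-\frac{n-1}4-\frac{n+1}{2p}.
\end{equation}
Note that $\gamma(s_*(p))=\max(0,\frac12-\frac1p)$. Multiplication by $e^{ix\cdot\xi}$ has norm $O(\langle\xi\rangle^C)$ on $\B^s_p$, so functions in $C_c^\infty$ are pointwise multipliers.

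\subsection{Spaces of solutions}

\begin{definition}\label{def:adm}
Let $\D$ be a space of Cauchy data. A normed space $X$ of complex functions on $\Sigma$ is \emph{admissible} for $\D$ if:
\begin{enumerate}
\item[(A1)] $u\mapsto u[\cdot]$ is bounded from $X$ to $C([0,1];\D)$;
\item[(A2)] $\W:\D\to X$ is bounded;
\item[(A3)] for some $C$, all $l\ge0$ and all smooth $u_1,\dots,u_l,v,w\in X$,
\[
\|\Box^{-1}(u_1\cdots u_lQ_0(v,w))\|_X\le C^{l+1}\|u_1\|_X\cdots\|u_l\|_X\|v\|_X\|w\|_X.
\]
\end{enumerate}
\end{definition}

Given (A1) and (A2), condition (A3) follows from the following two statements, for smooth $u,v\in X$:
\begin{enumerate}
\item[(B1)] $\|uv\|_X\lesssim\|u\|_X\|v\|_X$;
\item[(B2)] there is a $w\in X$ with $\Box w=u\Box v$ on $\Sigma$ and $\|w\|_X\lesssim\|u\|_X\|v\|_X$.
\end{enumerate}
Indeed, $2Q_0(v,w)=\Box(vw)-v\Box w-w\Box v$, and $\Box^{-1}\Box w=w-\W w[0]$.

\begin{proposition}[\cite{KM,KS1}]\label{prop:two}
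For $s>n/2$ there is an admissible space for $H^s\times H^{s-1}$.
\end{proposition}

More precisely, let $H^{s,b}$ have norm $\|\langle\xi\rangle^s\langle|\tau|-|\xi|\rangle^b\hat u\|_2$, and let $\mathcal X$ have norm $\|u\|_{H^{s,b}}+\|\partial_tu\|_{H^{s-1,b}}$. For $b>\frac12$ close to $\frac12$, one has bounded maps $Q_0:\mathcal X\times\mathcal X\to H^{s-1,b-1}$ and $H^{s,b}\cdot H^{s-1,b-1}\to H^{s-1,b-1}$. Moreover, $X=\mathcal X|_\Sigma$ satisfies (A1) and (A2), and $\Box^{-1}:H^{s-1,b-1}\to X$ is bounded. See \cite{KS2} and \cite[Sections 2 and 3]{Se}.

\section{Ellipsoids and the case $p=1$}\label{sec:one}

In this section we construct an admissible space for $\D^s_1$, where $s=s_*(1)+\e$ and $0<\e<1$. For this $s$,
\begin{equation}\label{eq:norm1}
|f|_{\lambda,s}=\lambda^{\e+\frac{n+1}2}\sum_\theta\|P_{\lambda,\theta}f\|_1.
\end{equation}

\subsection{An algebra}
Let $J:=\diag(1,-1,\dots,-1)$. For a positive definite matrix $M$ on $\R^{1+n}$, set
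\[
E_M:=M^{1/2}B,\qquad\lambda_M:=\|M\|^{1/2},\qquad Q_M:=\max_{E_M}|Q|.
\]
Let $\M$ be the class of such $M$ for which
\begin{equation}\label{eq:class}
\tr(JM)=0\qquad\text{and}\qquad\pm\lambda_MJ\le M.
\end{equation}
By simultaneous diagonalization, $M=L\diag(r_0^2,\dots,r_n^2)L^T$ for a Lorentz transformation $L$ and $r_1\ge\dots\ge r_n>0$. Then \eqref{eq:class} says that $r_0^2=r_1^2+\dots+r_n^2$ and $r_n^2\ge\lambda_M$. In particular, $r_1\eqsim r_0$ and $Q_M=r_0^2\ge\lambda_M$. Also $B\subseteq E_M$, because
\[
\|M^{-1/2}\|\le\|M^{-1/2}JM^{-1/2}\|\,\|M^{1/2}\|\le1.
\]
The class $\M$ is closed under sums and under multiplication by scalars $c\ge1$. Since $E_{M+M'}\subseteq E_M+E_{M'}\subseteq E_{2(M+M')}$, we have
\begin{equation}\label{eq:submult}
Q_{M'}\le Q_{M+M'}\le Q_M+Q_{M'}+2\lambda_M\lambda_{M'}\le4Q_MQ_{M'}.
\end{equation}

Let $\Lambda_{\rho,\w}$ be the boost that multiplies $(1,\w)$ by $\rho$, multiplies $(1,-\w)$ by $\rho^{-1}$, and fixes $\{0\}\times\w^\perp$. The ellipsoid $\Pi_{\lambda,\w}:=\lambda^{1/2}\Lambda_{\sqrt\lambda,\w}B$ has the shape of the spectrum of a wave packet. It is comparable to $E_M$ for
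\[
M=n\lambda\,\Lambda_{\sqrt\lambda,\w}\diag(n,1,\dots,1)\Lambda_{\sqrt\lambda,\w}\in\M,
\]
and here $Q_M\eqsim\lambda$ and $|E_M|\eqsim\lambda^{(n+1)/2}$.

For $a\in\{\e,\e-1\}$, let $\A^a$ consist of all sums $u=\sum_ju_j$, where $u_j$ has spectrum in $E_{M_j}$ with $M_j\in\M$, and
\[
\sum_jQ_{M_j}^a|E_{M_j}|\,\|u_j\|_{L^1(\R^{1+n})}<\infty.
\]
The norm is the infimum of these sums. Since $|E_M|\eqsim r_0\cdots r_n\gtrsim Q_M$, both are Banach spaces contained in $L^1$. By Bernstein's inequality, $\A^\e\subseteq L^\infty$.

\begin{lemma}\label{lem:alg}
For $a\in\{\e,\e-1\}$, multiplication is bounded from $\A^\e\times\A^a$ to $\A^a$, and multiplication by $\eta(t)$ is bounded on $\A^a$ for $\eta\in\mathcal S(\R)$. Moreover, $\Box:\A^\e\to\A^{\e-1}$ is bounded.
\end{lemma}
\begin{proof}
Let $u$ and $v$ have spectra in $E_M$ and $E_{M'}$. By \eqref{eq:submult}, the first claim follows from
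\[
|E_{M+M'}|\,\|uv\|_1\lesssim|E_M|\,\|u\|_1\,|E_{M'}|\,\|v\|_1.
\]
This inequality is invariant under linear changes of variables. So we may assume that both ellipsoids are axis-parallel, with semi-axes $a_i$ and $b_i$. Let $z'$ consist of the coordinates with $a_i\le b_i$, and $z''$ of the others. Bernstein's inequality gives
\[
\|uv\|_1\le\big\|\sup_{z'}|u|\big\|_{L^1_{z''}}\big\|\sup_{z''}|v|\big\|_{L^1_{z'}}\lesssim\prod_i\min(a_i,b_i)\,\|u\|_1\|v\|_1,
\]
and $|E_{M+M'}|\eqsim\prod_i\max(a_i,b_i)$.

Next, write $\eta=\sum_{k\in\mathbb Z}\eta^{(k)}$, where $\eta^{(k)}$ has spectrum in $[k-1,k+1]$ and $\|\eta^{(k)}\|_\infty$ decays rapidly. Then $\eta^{(k)}u$ has spectrum in $(|k|+2)E_M$, which proves the second claim. The last claim holds because the polynomial $Q(M^{1/2}\,\cdot)$ has coefficients $O(Q_M)$.
\end{proof}

\subsection{Inverting the wave operator}
Fix $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. The next lemma covers the part of $E_M$ near the light cone by smaller ellipsoids from $\M$.

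\begin{lemma}\label{lem:cover}
Let $A\ge2$ and $M\in\M$ be such that $\delta:=A^{-2}Q_M\ge\lambda_M$, and let $F\in L^1$ have spectrum in $E_M$. Then $\chi(Q(D)/\delta)F=\sum_jF_j$, where $F_j$ has spectrum in $E_{M_j}$ with $M_j\in\M$, and
\[
\|F_j\|_1\lesssim\|F\|_1,\qquad Q_{M_j}\eqsim\delta,\qquad\sum_j|E_{M_j}|\lesssim A^{-2}\log(A)|E_M|.
\]
The implicit constants are independent of $A$ and $M$.
\end{lemma}
\begin{proof}
Apply $\delta^{-1/2}L^{-1}$ in frequency space. The multiplier becomes $\chi(Q)$, and $E_M$ becomes the axis-parallel ellipsoid $E$ with semi-axes $a_i=\delta^{-1/2}r_i$. Note that $a_0=A\eqsim a_1$.

We write $\chi(Q)=\sum_j\chi_j$. The first term is $\chi_0=\chi(Q)\sum_{\rho\le4}\psi_\rho(\xi)$, and we set $\Lambda_0:=\mathrm{Id}$. The other terms are
\[
\chi_j(\zeta)=\chi(Q(\zeta))\,\psi_\rho(\xi)\,\beta_{\rho,\w}(\sgn(\tau)\hat\xi),\qquad\rho\ge8,
\]
where $(\beta_{\rho,\w})_\w$ is a standard partition of unity on $S^{n-1}$ at scale $\rho^{-1}$. For these we set $\Lambda_j:=\Lambda_{\rho,\w}$. In the coordinates $\zeta=a\rho(1,\w)+b\rho^{-1}(1,-\w)+(0,y)$ one has $Q=4ab-|y|^2$, and $|a|\eqsim1$ and $|b|+|y|\lesssim1$ on $\supp\chi_j$. Thus the $\chi_j\circ\Lambda_j$ form a bounded subset of $C_c^\infty$, and $F_j:=\chi_j(D)F$ satisfies $\|F_j\|_1\lesssim\|F\|_1$. We keep only those $j$ for which there is a point $\zeta_j=(\tau_j,\xi_j)\in E\cap\supp\chi_j$.

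For a small $c>0$, the sets $\zeta_j+c(E\cap\Lambda_jB)$ lie in $2E\cap\{|Q|\le C\}$. They have bounded overlap, since each of their points determines $\rho$ up to a constant factor and $\pm\w$ up to $O(\rho^{-1})$. When the last $n-1$ coordinates are fixed, the condition $|Q|\le C$ defines a subset of $[-2A,2A]^2$ of area $O(\log A)$. Hence
\begin{equation}\label{eq:volume}
\sum_j|E\cap\Lambda_jB|\lesssim\log(A)\,a_2\cdots a_n\eqsim A^{-2}\log(A)|E|.
\end{equation}

It remains to replace these intersections by ellipsoids from $\M$. For $j\ne0$ we redefine $\w:=\sgn(\tau_j)\hat\xi_j$, which changes $\Lambda_jB$ only by a bounded factor. Since $E$ contains $(\pm\tau_j,\xi_j)$, it contains the disc of radius $c\rho$ in the plane spanned by $v_0:=(1,0)$ and $v_1:=(0,\w)$. For $j=0$ the same holds with $\rho=1$ and $\w=e_1$. Also $a_nB\subseteq E$. Choose $C_0\geq1$ with $\supp\chi_j\subseteq C_0\Lambda_jB$. Then the symmetric convex body $K:=\Lambda_j^{-1}E\cap C_0B$ contains $cv_0$, $cv_1$ and $c\min(1,a_n)B$.

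By John's theorem, $K\subseteq E_{M'}\subseteq CK$ for some $M'$. We have $|\tr(JM')|\lesssim1$ and $v_iv_i^T\le CM'$ for $i=0,1$. By adding to $M'$ a bounded non-negative multiple of $v_0v_0^T$ or of $v_1v_1^T$, we may therefore arrange that $\tr(JM')=0$, with a larger $C$. Moreover, $Q_{M'}\eqsim1$ and $\pm c\min(1,a_n^2)J\le M'$.

Return to the original variables by setting $M'':=\delta L\Lambda_jM'\Lambda_jL^T$. Then $E_{M''}$ contains the spectrum of $F_j$, and $\tr(JM'')=0$ and $Q_{M''}\eqsim\delta$. Since $\min(\delta,r_n^2)\ge\lambda_M$, we have $\pm c\lambda_MJ\le M''$. Since $E_{M''}\subseteq CE_M$, we have $\lambda_{M''}\lesssim\lambda_M$. So $M_j:=C_1M''$ lies in $\M$ for a large constant $C_1$, and \eqref{eq:volume} gives the volume bound.
\end{proof}

\begin{proposition}\label{prop:invert}
For each $F\in\A^{\e-1}$ there is a $v\in\A^\e$ with $\Box_1v=F$ and $\|v\|_{\A^\e}\lesssim\|F\|_{\A^{\e-1}}$.
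\end{proposition}
\begin{proof}
Let $F$ have spectrum in $E_M$, with $Q_M^{\e-1}|E_M|\,\|F\|_1=1$. By summation and iteration, it suffices to write
\[
F=\Box_1v+F',\qquad\|v\|_{\A^\e}\lesssim1,\qquad\|F'\|_{\A^{\e-1}}\le\tfrac12.
\]

First suppose that $\delta:=A^{-2}Q_M\ge\lambda_M$, and let $F':=\chi(Q(D)/\delta)F$. By Lemma \ref{lem:cover},
\[
\|F'\|_{\A^{\e-1}}\le CA^{2-2\e}A^{-2}\log A.
\]
We fix $A$ so large that this is at most $\frac12$. From now on constants may depend on $A$. On $L(r_0B)$ one has $|\tau|\lesssim r_0|L(1,0)|\le\lambda_M\le\delta$. So, in the variables of the previous proof, $\wp/\delta$ is a polynomial with bounded coefficients. Its real part is $\delta^{-1}-Q$, so it has modulus at least $1$ where $\chi(Q)\ne1$. As $E\subseteq AB$, the function $v:=\wp(D)^{-1}(F-F')$ satisfies $\|v\|_1\lesssim Q_M^{-1}\|F\|_1$, as required.

Next suppose that $Q_M<A^2\lambda$, where $\lambda:=\lambda_M$. Then all $r_i\eqsim\lambda^{1/2}$, and hence $\|L\|\eqsim\lambda^{1/2}$. By the polar decomposition of $L$, $E_M$ is comparable to some $\Pi_{\lambda,\w}$. Write $\zeta=a(1,\w)+b(1,-\w)+(0,y)$ with $y\perp\w$, so that
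\[
\wp=1+2i(a+b)-4ab+|y|^2.
\]
On $E_M$ we have $|b|\lesssim1$. For such $b$, the imaginary part and the bound $|\wp|\ge1$ give $|a|\lesssim|\wp|$, and then the real part gives $|y|^2\lesssim|\wp|$. Decompose $F$ smoothly into pieces $F_\mu$ on whose spectra $1+|a|+|y|^2\eqsim\mu$, for dyadic $1\le\mu\lesssim\lambda$. These spectra lie in $C\Pi_{\mu,\w}$. In the variables $(a/\mu,b,y/\sqrt\mu)$, the polynomial $\wp/\mu$ has bounded coefficients, and it is bounded below in modulus on this region. Hence $\|\wp(D)^{-1}F_\mu\|_1\lesssim\mu^{-1}\|F\|_1$, and
\[
\|\wp(D)^{-1}F\|_{\A^\e}\lesssim\sum_{\mu\lesssim\lambda}\mu^{\e-1+\frac{n+1}2}\|F\|_1\lesssim1.
\]
So we can take $F'=0$.
\end{proof}

\begin{proposition}\label{prop:one}
The space $X=\A^\e|_\Sigma$ is admissible for $\D_1^{s_*(1)+\e}$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:alg} gives (B1). For (B2), choose $\eta_\pm\in\mathcal S(\R)$ equal to $e^{\pm t}$ on $[0,1]$, solve $\Box_1w'=\eta_-u\Box v$ by Proposition \ref{prop:invert}, and take $w=\eta_+w'$.

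The function $\eta_0(t)e^{\pm it|D|}P_{\lambda,\theta}f$ has spectrum in $C\Pi_{\lambda,\pm\theta}$. By \eqref{eq:kernel}, its $L^1$ norm is $O(\|P_{\lambda,\theta}f\|_1)$. So \eqref{eq:norm1} shows that $\eta_0\W:\D^s_1\to\A^\e$ is bounded. Multiplying by a Schwartz function equal to $1/\eta_0$ on $[0,1]$ gives (A2).

For (A1), let $u$ have spectrum in $E_M$, write $\lambda=\lambda_M$, and let $E'$ be the projection of $E_M$ onto $\xi$-space. After a shear $(t,x)\mapsto(t,x+ty)$, the spectrum lies in $[-h,h]\times E'$ with $h|E'|\eqsim|E_M|$. Bernstein's inequality in $t$, applied to $u$ and to $\partial_tu$, yields
\[
|E'|\big(\|u(t)\|_1+\lambda^{-1}\|\partial_tu(t)\|_1\big)\lesssim|E_M|\,\|u\|_1.
\]
The ellipsoid $E'$ corresponds to the spatial block of $M$. By \eqref{eq:class}, this block is at least $\lambda\,\mathrm{Id}$ and has trace $\frac12\tr M\ge\frac12\lambda^2$. Thus $E'$ contains the ball of radius $\lambda^{1/2}$ and has an axis of length $\gtrsim\lambda$. By the first property, each sector of frequency $\mu$ that meets $E'$ lies in $CE'$. By the second, $|CE'\cap\{|\xi|\le2\mu\}|\lesssim\mu\lambda^{-1}|E'|$. So there are $O(\mu^{1-\frac{n+1}2}\lambda^{-1}|E'|)$ such sectors, and
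\[
\|u[t]\|_{\D^s_1}\lesssim\sum_{\mu\le2\lambda}\mu^\e\,\frac\mu\lambda\Big(1+\frac\lambda\mu\Big)|E_M|\,\|u\|_1\lesssim Q_M^\e|E_M|\,\|u\|_1.
\]
The same bound for $\partial_tu$ gives continuity in $t$.
\end{proof}

\section{Null hyperplanes and the case $p=\infty$}\label{sec:infty}

In this section we construct an admissible space for $\D^s_\infty$, where $s=s_*(\infty)+\e$ and $0<\e<\frac18$. Set
\[
\sigma:=\frac n2+\e,\qquad\beta:=\sigma-m=\frac12+\e,\qquad\frac1q:=1-4\e,\qquad\frac1r:=\frac1q-\frac12.
\]
Then $\sigma>1$, $1<q<2$, and $|f|_{\lambda,s}=\lambda^\sigma\sup_\theta\|P_{\lambda,\theta}f\|_\infty$.

\subsection{Norms on strips}
For $v\in C_b(\R^{1+n})$, $\w\in S^{n-1}$, $\mu\ge1$ and $\alpha\in[1,\infty]$, set
\[
[v]^\w_{\mu,\alpha}:=\sup_{z\in\R^{1+n}}\|v(z+(t,t\w+y))\|_{L^\alpha_tL^2_y},\qquad[v]_{\mu,\alpha}:=\sup_\w[v]^\w_{\mu,\alpha},
\]
where $t\in[0,1]$ and $y\in\w^\perp$ with $|y|\le\mu^{-1/2}$. Let $\xi_\perp$ be the projection of $\xi$ onto $\w^\perp$. Let $S^\w_\nu$ have symbol $\varphi(|\xi_\perp|/\nu)$, where $\varphi\in C_c^\infty(-2,2)$ equals $1$ near $[-1,1]$. Define
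\begin{align*}
\|v\|_{Y^\alpha_\mu}&:=\sup_\w\sup_{\nu\ge\sqrt\mu}\Big(\frac\mu\nu\Big)^m[S^\w_\nu v]^\w_{\mu,\alpha},\\
\|v\|_{Y^*_\mu}&:=\sup_\w\sup_{\nu\ge\sqrt\mu}\Big(\frac\mu\nu\Big)^m\Big(\frac{\sqrt\mu}\nu\Big)^{1/2}[S^\w_\nu v]^\w_{\mu,\infty}.
\end{align*}
These norms are translation invariant, so convolution with a finite measure is bounded for them. Replacing $\mu$ by $K\mu$, with $K\ge1$, changes them by a factor $O(K^C)$.

We say that $v$ has \emph{frequency at most $\mu$} if its spectrum lies in $\mu B$. Then each derivative costs a factor $O(\mu)$, and
\[
[v]_{\mu,\alpha}\le\|v\|_{Y^\alpha_\mu},\qquad[v]_{\mu,\infty}\le\mu^{1/4}\|v\|_{Y^*_\mu}.
\]
Also, by Bernstein's inequality in the direction $(1,\w)$, increasing $\alpha$ to $\tilde\alpha$ costs a factor $O(\mu^{1/\alpha-1/\tilde\alpha})$.

\begin{lemma}\label{lem:strips}
Let $1\le\lambda\le\mu$, and fix $C\ge1$.
\begin{enumerate}
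\item One has $\|v\|_{Y^\alpha_\lambda}\lesssim\|v\|_{Y^\alpha_\mu}$.
\item For all $z$ and $\w$, one has $\|S^\w_{C\sqrt\mu}v(z+(t,\pm t\w))\|_{L^\alpha_t[0,1]}\lesssim\|v\|_{Y^\alpha_\mu}$.
\item If $a$ has frequency at most $\lambda$ and $\frac1\alpha=\frac1{\alpha_1}+\frac1{\alpha_2}$, then
\[
\|av\|_{Y^\alpha_\mu}\lesssim\lambda^m[a]_{\lambda,\alpha_1}\|v\|_{Y^{\alpha_2}_\mu},\qquad\|S^\w_{C\sqrt\mu}(av)\|_\infty\lesssim\lambda^{m+\frac14}[a]_{\lambda,\infty}\|v\|_{Y^*_\mu}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We omit $\w$. The operator $S_\nu$ is a convolution in $y\in\w^\perp$, with kernel $O(\nu^{2m}\langle\nu y\rangle^{-N})$. So, on balls of radius at least $\nu^{-1}$, it maps $L^1_y$ to $L^2_y$ and $L^2_y$ to $L^\infty_y$ with norm $O(\nu^m)$. The tails give a rapidly decaying sum over translated balls, which is absorbed by the supremum over $z$. Since $S_\nu=S_\nu S_{2\nu}$ and $S^\w_\nu=S^{-\w}_\nu$, this proves (2).

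For (1), cover a ball of radius $\lambda^{-1/2}$ in $\w^\perp$ by $O((\mu/\lambda)^m)$ balls of radius $\mu^{-1/2}$. The triangle inequality then handles $\nu\ge\sqrt\mu$. For $\sqrt\lambda\le\nu<\sqrt\mu$, write $S_\nu v=S_\nu S_{2\sqrt\mu}v$. The $L^\alpha_tL^1_y$ norm of $S_{2\sqrt\mu}v$ is $O(\mu^{-m}\|v\|_{Y^\alpha_\mu})$ on each small ball, hence $O(\lambda^{-m}\|v\|_{Y^\alpha_\mu})$ on the large one. Now use the bound from $L^1_y$ to $L^2_y$.

For (3), note that $S_\nu(av)=S_\nu(a\,S_{3\max(\nu,\lambda)}v)$. If $\nu\ge\lambda$, we discard the outer $S_\nu$ and use that $a=S_\lambda a$ has $L^{\alpha_1}_tL^\infty_y$ norm $O(\lambda^m[a]_{\lambda,\alpha_1})$. If $\nu<\lambda$, the bound from $L^1_y$ to $L^2_y$ and H\"older's inequality give
\[
\Big(\frac\mu\nu\Big)^m[S_\nu(av)]^\w_{\mu,\alpha}\lesssim\mu^m[a]_{\lambda,\alpha_1}[S_{3\lambda}v]^\w_{\mu,\alpha_2}\lesssim\lambda^m[a]_{\lambda,\alpha_1}\|v\|_{Y_\mu^{\alpha_2}}.
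\]
For the last inequality, take $\nu=2C\sqrt\mu$ and $\alpha=\infty$ in this argument, and conclude as in (2). Using $Y^*_\mu$ in place of $Y^\infty_\mu$ costs $(\max(\nu,\lambda)/\sqrt\mu)^{1/2}\lesssim\lambda^{1/4}$.
\end{proof}

We measure multipliers and almost free waves by the norms
\begin{align*}
\|a\|_{Z_\lambda}&:=\|a\|_\infty+\lambda^m[a]_{\lambda,2}+\lambda^{m-\frac14}[a]_{\lambda,\infty},\\
\|v\|_{V_\mu}&:=\mu^{-m}\|v\|_\infty+\|v\|_{Y^*_\mu}+\|v\|_{Y^2_\mu}+\mu^{-1}\|\Box v\|_{Y^q_\mu}.
\end{align*}
Clearly
\begin{equation}\label{eq:Z}
\|ab\|_{Z_\lambda}\le\|a\|_\infty\|b\|_{Z_\lambda},\qquad\|v\|_{Z_\mu}\le\mu^m\|v\|_{V_\mu},
\end{equation}
the latter for $v$ of frequency at most $\mu$. By H\"older's inequality, $\lambda^m[a]_{\lambda,r}\le\lambda^{2\e}\|a\|_{Z_\lambda}$. So, for $a$ of frequency $O(\lambda)$ with $\lambda\le\mu$, Lemma \ref{lem:strips} gives
\begin{equation}\label{eq:mult}
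\|av\|_{Y^q_\mu}\lesssim\lambda^{2\e}\|a\|_{Z_\lambda}\|v\|_{Y^2_\mu},\qquad\|av\|_{Y^\alpha_\mu}\lesssim\lambda^{1/4}\|a\|_{Z_\lambda}\|v\|_{Y^\alpha_\mu}.
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{lem:linear}
Let $\lambda\ge1$ be dyadic.
\begin{enumerate}
\item For $f\in\D^s_\infty$ one has $\|\eta_0\W P_\lambda f\|_{V_\lambda}\lesssim\lambda^{-\sigma}|f|_{\lambda,s}$.
\item If $F$ is bounded with spectrum in $\{\langle\zeta\rangle\eqsim\lambda\}$, then $\|\wp(D)^{-1}F\|_{V_\lambda}\lesssim\lambda^{-1}\|F\|_{Y^q_\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For bounded $\lambda$ all the norms involved are equivalent to the supremum norm, so let $\lambda$ be large. We begin with two orthogonality statements for sums $v=\sum_\theta v_\theta$, where $v_\theta(t)$ has spectrum in the sector $(\lambda,\theta)$. Fix $z$, $\w$ and $\nu=K\sqrt\lambda$. Then $S^\w_\nu$ annihilates all but $O(K^{2m})$ terms, namely those with $\theta$ within $O(K\lambda^{-1/2})$ of $\pm\w$. Parametrize the null hyperplane $H$ by $z+(t,t\w+y)$. Let $\phi(t,y)=\phi_0(t)\phi_1(\sqrt\lambda y)$, where $\phi_0$ and $\phi_1$ are Schwartz functions with compact spectra and with modulus at least $1$ on the unit balls.

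First fix $t$. If a point $\xi_\perp$ lies in the $y$-spectrum of $\phi S^\w_\nu v_\theta$, then $\theta$ is within $O(\lambda^{-1/2})$ of a great circle through $\w$ that depends only on $\xi_\perp$. So these spectra overlap $O(K)$ times. By Plancherel's theorem,
\[
[S^\w_\nu v]^\w_{\lambda,\infty}\lesssim K^{\frac12+m}\lambda^{-m/2}\sup_\theta\|v_\theta\|_\infty.
\]
Since $K^m\lambda^{-m/2}=(\nu/\lambda)^m$, and since there are $O(\lambda^m)$ sectors in total,
\begin{equation}\label{eq:orth1}
\lambda^{-m}\|v\|_\infty+\|v\|_{Y^*_\lambda}\lesssim\sup_\theta\|v_\theta\|_\infty.
\end{equation}

Next suppose that $v_\theta=e^{\pm it|D|}g_\theta$, with a fixed sign. A frequency $\zeta$ restricts on $H$ to the frequency $(\tau+\xi\cdot\w,\xi_\perp)$. Suppose that, for two frequencies $\zeta$ and $\zeta'$ of these waves, the first components differ by $O(1)$ and the second by $O(\sqrt\lambda)$. Then
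\[
|\xi|\,|\xi'|\,|\hat\xi-\hat\xi'|^2=-Q(\zeta-\zeta')=O(\lambda),
\]
so $|\hat\xi-\hat\xi'|\lesssim\lambda^{-1/2}$. Hence the spectra of the $\phi v_\theta|_H$ have bounded overlap, and
\begin{equation}\label{eq:orth2}
\|\phi S^\w_\nu v\|^2_{L^2(H)}\lesssim\sum_\theta\|\phi S^\w_\nu v_\theta\|_{L^2(H)}^2.
\end{equation}
The sum has $O(K^{2m})$ nonzero terms, and $\|\phi\|^2_{L^2(H)}\eqsim\lambda^{-m}$.

Now \eqref{eq:kernel}, \eqref{eq:orth1} and \eqref{eq:orth2} bound the first three terms of the norm in (1), since $\eta_0$ absorbs polynomial growth in $t$. They also bound the fourth, because $q<2$ and $\Box(\eta_0v)=\eta_0''v+2\eta_0'\partial_tv$ for a free wave $v$.

For (2), normalize $\|F\|_{Y^q_\lambda}=\lambda$ and set $v:=\wp(D)^{-1}F$. As $\Box v=F-2\partial_tv-v$, it again suffices to bound the first three terms. Where $|\xi|\ll\lambda$, the function $1/\wp$ is a symbol of order $-2$. The corresponding part of $v$ has $Y^\infty_\lambda$ norm $O(\lambda^{-2+1/q+1})=O(1)$, and this norm dominates the three terms. The rest of $F$ consists of $O(1)$ pieces $P_\mu F$ with $\mu\eqsim\lambda$, and we treat $P_\lambda F$.

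By translation invariance, we need only consider $t\in[0,1]$. Duhamel's formula writes $e^t\wp(D)^{-1}P_\lambda F$ as a linear combination of the two functions
\[
\sum_\theta\int_{-\infty}^tG_\theta(t';t,x)\,dt',\qquad G_\theta(t';t,\cdot):=e^{t'}e^{\pm i(t-t')|D|}|D|^{-1}P_{\lambda,\theta}F(t').
\]
We have $P_{\lambda,\theta}=P_{\lambda,\theta}S^\theta_{C\sqrt\lambda}$. So \eqref{eq:kernel} bounds $G_\theta(\,\cdot\,;t,x)$ in terms of an average of $|S^\theta_{C\sqrt\lambda}F|$ over rays with direction $(1,\mp\theta)$. By Lemma \ref{lem:strips}(2),
\begin{equation}\label{eq:G}
\|G_\theta(\,\cdot\,;t,x)\|_{L^q[-j,1-j]}\lesssim e^{-j/2}\langle t\rangle^C\qquad(j\ge0,\ (t,x)\in\R^{1+n}).
\end{equation}
The same holds for $S^\w_\nu G_\theta$. Now \eqref{eq:orth1} bounds the first two terms.

For the $Y^2_\lambda$ norm we use a dyadic decomposition of the time integral, as in \cite{CK}. Up to a null set, $(-\infty,t]$ is the disjoint union of $(-\infty,0]$ and at most one dyadic interval $I\subseteq[0,1]$ of each length $2^{-k}$. So the contribution of the length $2^{-k}$ is pointwise at most $(\sum_{|I|=2^{-k}}|\sum_\theta\int_IS^\w_\nu G_\theta\,dt'|^2)^{1/2}$. For fixed $I$, the functions $\int_IG_\theta\,dt'$ are free waves, and \eqref{eq:orth2} applies. By H\"older's inequality and \eqref{eq:G},
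\[
\sum_{|I|=2^{-k}}\Big|\int_IS^\w_\nu G_\theta(t';t,x)\,dt'\Big|^2\lesssim2^{-k/q'}\langle t\rangle^{2C}.
\]
Thus this length contributes $O(2^{-k/(2q')}(\nu/\lambda)^m)$ to the $L^2$ norm on the strip, which is summable in $k$. The interval $(-\infty,0]$ is handled directly by \eqref{eq:orth2} and \eqref{eq:G}.
\end{proof}

\subsection{Products}
An \emph{atom} is a product $av$ such that, for some $1\le\lambda\le\mu$, $a$ has frequency at most $\lambda$, $v$ has frequency at most $\mu$, and
\[
\|a\|_{Z_\lambda}\le\lambda^{-\beta},\qquad\|v\|_{V_\mu}\le\mu^{-\sigma}.
\]
Let $X$ consist of the restrictions to $\Sigma$ of the sums $\sum_jc_ja_jv_j$ of atoms, normed by the infimum of $\sum_j|c_j|$. As in Lemma \ref{lem:alg}, multiplication by $\eta\in\mathcal S(\R)$ is bounded on $X$: one absorbs $\eta^{(k)}$ into $a$, and multiplies $\lambda$ and $\mu$ by $|k|+2$.

\begin{lemma}\label{lem:solve}
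If $F$ has frequency $O(\mu)$ and $\|F\|_{Y^q_\mu}\lesssim\mu^{1-\sigma}$, then there is a $w\in X$ with $\Box w=F$ on $\Sigma$ and $\|w\|_X\lesssim1$.
\end{lemma}
\begin{proof}
Let $F=\sum_{\lambda\lesssim\mu}F_\lambda$ be a space-time Littlewood--Paley decomposition. By Lemmas \ref{lem:strips}(1) and \ref{lem:linear}(2), $\|\wp(D)^{-1}F_\lambda\|_{V_\lambda}\lesssim(\lambda/\mu)^{\sigma-1}\lambda^{-\sigma}$. Taking $a$ constant, and using $\sigma>1$, we get $\|\wp(D)^{-1}F\|_X\lesssim1$. Let $\eta_\pm$ be as in Proposition \ref{prop:one}. Applying this bound to each $\eta_-^{(k)}F$ shows that $w=\eta_+\sum_k\wp(D)^{-1}(\eta^{(k)}_-F)$ is as required.
\end{proof}

\begin{proposition}\label{prop:infty}
The space $X$ is admissible for $\D_\infty^{s_*(\infty)+\e}$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:linear}(1) gives (A2). For an atom $av$ and $\lambda'\le4\mu$, Lemma \ref{lem:strips}(3) gives
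\[
\|P_{\lambda',\theta}(av)\|_\infty\lesssim\|S^\theta_{C\sqrt\mu}(av)\|_\infty\lesssim\lambda^{\frac12-\beta}\mu^{-\sigma}\le\mu^{-\sigma}.
\]
Each time derivative costs a factor $\mu$. Since $\sigma>1$, summing over $\lambda'$ proves (A1).

It suffices to prove (B1) and (B2) for two atoms; in (B2) one then sums first over the atoms of the differentiated factor. So let $u=a_1v_1$ and $av$ be atoms, with parameters $\lambda_1\le\mu_1$ and $\lambda\le\mu$. By \eqref{eq:Z} and \eqref{eq:mult},
\begin{equation}\label{eq:u}
\|u\|_{Z_{\mu_1}}\le\mu_1^{-\beta},\qquad\|u\|_{Y^2_{\mu_1}}\lesssim\mu_1^{-\sigma}.
\end{equation}
For (B1) we may assume that $\mu_1\le\mu$. With $\kappa:=\max(\mu_1,\lambda)$, the function $ua$ has frequency at most $3\kappa$, and $\|ua\|_{Z_\kappa}\le\kappa^{-\beta}$. So $(ua)v$ is a bounded multiple of an atom.

For (B2) we distinguish three cases, using throughout that $2\beta=1+2\e$.

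\emph{Case 1: $\mu_1\le\lambda$.} Write
\[
u\Box(av)=\Box(uav)-2aQ_0(u,v)-\big(a\Box u+2Q_0(u,a)\big)v.
\]
The first term is covered by (B1). By \eqref{eq:Z} and \eqref{eq:u},
\[
\|a\,\partial u\|_{Z_\lambda}\lesssim\lambda^{-2\e},\qquad\|a\Box u+2Q_0(u,a)\|_{Z_\lambda}\lesssim\lambda^{1-2\e}.
\]
By \eqref{eq:mult}, the other terms have $Y^q_\mu$ norm $O(\mu^{1-\sigma})$, and Lemma \ref{lem:solve} applies.

\emph{Case 2: $\lambda<\mu_1\le\mu$.} Write
\[
u\Box(av)=ua\Box v+2uQ_0(a,v)+(u\Box a)v.
\]
The $Z_{\mu_1}$ norms of $ua$, $u\,\partial a$ and $u\Box a$ are $O(\mu_1^{-\beta})$, $O(\mu_1^{-2\e})$ and $O(\mu_1^{1-2\e})$. Apply the second inequality in \eqref{eq:mult} to the first term, and the first inequality to the others. Each term has $Y^q_\mu$ norm $O(\mu^{1-\sigma})$, and Lemma \ref{lem:solve} applies.

\emph{Case 3: $\mu<\mu_1$.} Now $\Box(av)$ is the multiplier. The function $b:=2Q_0(a,v)+v\Box a$ satisfies $\|b\|_{Z_\mu}\lesssim\lambda^{1-\beta}\mu^{1-\beta}\le\mu^{1-2\e}$, so $\mu^m[b]_{\mu,r}\lesssim\mu$. By Bernstein's inequality,
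\[
\mu^m[a\Box v]_{\mu,r}\lesssim\mu^{m+\frac12}[\Box v]_{\mu,q}\le\mu^{m+\frac32-\sigma}\le\mu.
\]
Lemma \ref{lem:strips}(3) and \eqref{eq:u} give $\|u\Box(av)\|_{Y^q_{\mu_1}}\lesssim\mu\mu_1^{-\sigma}\le\mu_1^{1-\sigma}$, and Lemma \ref{lem:solve} concludes the proof.
\end{proof}

\section{Well-posedness of wave maps}\label{sec:main}

In this section we combine the three admissible spaces to prove Theorem \ref{thm:main}. We then record a consequence in the classical Besov scale and prove Theorem \ref{thm:sharp}.

\subsection{The main theorem}
Expand $\Gamma(u)=\sum_l\Gamma_l(u,\dots,u)$ near zero, with $\Gamma_l$ an $l$-linear map of norm at most $C^{l+1}$. For bounded complex data with compact spectrum, define $k$-linear maps $U_k$ by $U_1:=\W$ and
\[
U_k:=-\sum_{l\ge0}\ \sum_{k_1+\dots+k_{l+2}=k}\Box^{-1}\big(\Gamma_l(U_{k_1},\dots,U_{k_l})Q_0(U_{k_{l+1}},U_{k_{l+2}})\big).
\]
The $k$ arguments are distributed over the factors in order, and target indices are suppressed. The values of $U_k$ are smooth on $\Sigma$, and their spatial spectrum lies in the sum of the spectra of the arguments.

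\begin{proposition}\label{prop:tame}
Let $p\in[1,\infty]$, $0<\e<\frac18$ and $s_0:=s_*(p)+\e$. There is a $C_0$ such that, for all $s>s_0$, $k\ge1$ and $t\in[0,1]$,
\begin{equation}\label{eq:tame}
\|U_k(f^1,\dots,f^k)[t]\|_{\D^s_p}\le C_sk^{s-s_0}C_0^k\sum_j\|f^j\|_{\D^s_p}\prod_{i\ne j}\|f^i\|_{\D^{s_0}_p}.
\end{equation}
Moreover, $\|U_k(f^1,\dots,f^k)\|_{L^\infty(\Sigma)}\le C_0^k\prod_j\|f^j\|_{\D^{s_0}_p}$.
\end{proposition}
\begin{proof}
Suppose that $X$ is admissible for $\D$. By (A2), (A3) and induction, the norm of $U_k:\D^k\to X$ is at most the $k$-th Taylor coefficient of the solution $y(x)$ of
\[
y=Cx+\frac{Cy^2}{1-Cy},\qquad y(0)=0.
\]
This solution is analytic near zero, so the norms grow at most exponentially. By (A1) and Propositions \ref{prop:two}, \ref{prop:one} and \ref{prop:infty}, the estimate
\begin{equation}\label{eq:dyadic}
\big|U_k(P_{\lambda_1}f^1,\dots,P_{\lambda_k}f^k)[t]\big|_{\mu,s_0}\le C^k\prod_j|f^j|_{\lambda_j,s_0}
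\end{equation}
therefore holds for $p\in\{1,2,\infty\}$.

To obtain it for all $p$, fix $t$, $\mu$ and the $\lambda_j$, and consider the multilinear map
\[
(g^1_\theta)_\theta,\dots,(g^k_\theta)_\theta\ \mapsto\ \Big(P_{\mu,\theta'}U_k\Big(\sum_\theta\tilde P_{\lambda_1,\theta}g^1_\theta,\dots,\sum_\theta\tilde P_{\lambda_k,\theta}g^k_\theta\Big)[t]\Big)_{\theta'}
\]
on $\ell^p(L^p)$, with the velocity components weighted by $\lambda_j^{-1}$ and $\mu^{-1}$. For $p\in\{1,2,\infty\}$, the same three propositions bound its norm by $C^k(\lambda_1\cdots\lambda_k/\mu)^{e(p)}$, where $e(p):=s_*(p)+\e+m(\frac12-\frac1p)$. The exponent $e(p)$ is affine in $1/p$ on each of $[1,2]$ and $[2,\infty]$. By the multilinear Riesz--Thorin theorem, the bound holds for all $p$. Taking $g^j_\theta=P_{\lambda_j,\theta}f^j$ gives \eqref{eq:dyadic}.

The left-hand side of \eqref{eq:dyadic} vanishes unless $\mu\le4k\max_j\lambda_j$. Multiplying by $\mu^{s-s_0}$, and summing first over $\mu$ and then over the $\lambda_j$, proves \eqref{eq:tame}. The last claim follows from \eqref{eq:dyadic} and \eqref{eq:gamma}, because $\gamma(s_0)>0$.
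\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\e<\frac18$ with $s_0=s_*(p)+\e<s$. Then $0<\gamma(s_0)<1$.

We first treat small data. By \eqref{eq:tame} and density, the $U_k$ extend to $\D^s_p$. For a small $\delta>0$, the series $u=\sum_kU_k(f,\dots,f)$ defines an analytic map $f\mapsto u[\cdot]$ from $\{f\in\D^s_p:\|f\|_{\D^{s_0}_p}<\delta\}$ to $C([0,1];\D^s_p)$. We can also ensure that $\sum_k\|U_k(f,\dots,f)\|_\infty$ lies within the radius of convergence of the expansion of $\Gamma$. The number $\delta$ does not depend on $s$. So, for smooth $f$, the series for $u$, for $\partial_tu$ and for all their spatial derivatives converge absolutely and uniformly. The recursion then gives $u=\W f-\Box^{-1}(\Gamma(u)Q_0(u,u))$, and $u$ is a smooth solution. Uniqueness and finite speed of propagation for smooth solutions follow from the local energy inequality. This settles the case $g=0$.

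For general $g$, let $K\subseteq\Omega$ be a compact neighborhood of $\overline{g_0(\R^n)}\cup\{0\}$. We may use the same $\delta$ for all the coefficients $\Gamma(c+\cdot)$ with $c\in K$. Choose $h=(h_0,h_1)\in C_c^\infty$ with $\|g-h\|_{\D^{s_0}_p}<\delta/4$ and $h_0(\R^n)\subseteq K$. This is possible by density if $p<\infty$, and by mollification if $p=\infty$. Let $\varphi_0\in C_c^\infty(\R^n)$ equal $1$ for $|x|\le2$. For $y\in\R^n$ and $0<\rho<1$, set
\[
h^y:=\varphi_0\big((\cdot-y)/\rho\big)\,(h_0-h_0(y),h_1).
\]
For $\phi$ in a bounded subset of $C_c^\infty$, \eqref{eq:kernel} and Young's inequality give
\[
\|P_{\lambda,\theta}[\phi(\cdot/\rho)]\|_p\lesssim\rho^n\lambda^{\frac{n+1}{2p'}}\langle\rho\lambda\rangle^{-N}.
\]
Hence $\|\phi(\cdot/\rho)\|_{\B^{s'}_p}\lesssim\rho^{-\gamma(s')}$ whenever $\gamma(s')>-n$. It follows that $\|h^y\|_{\D^{s_0}_p}\lesssim\rho^{1-\gamma(s_0)}$, uniformly in $y$. Fix $\rho$ so that this norm is less than $\delta/2$.

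Now let $\|f-g\|_{\D^{s_0}_p}<\delta/4$. The small data result gives a solution $u_y$ with data $(h_0(y),0)+h^y+f-h$, and these data equal $f$ on $B(y,2\rho)$. It also gives a solution $u_\infty$ with data $f-h$, which equal $f$ outside $\supp h$. Choose finitely many $\phi_j\in C_c^\infty(B(y_j,\rho))$ with sum $1$ on the $\rho$-neighborhood of $\supp h$, and set
\[
u:=\sum_j\phi_ju_{y_j}+\Big(1-\sum_j\phi_j\Big)u_\infty,\qquad T:=\rho/2.
\]
Then $f\mapsto u[\cdot]$ is analytic from $\D^s_p$ into $C([0,T];\D^s_p)$ on this set. If $x$ lies in the support of one of the cutoffs, the corresponding data equal $f$ on $B(x,\rho)$. For smooth $f$, finite speed of propagation therefore shows that all the solutions which contribute near $(t,x)$, with $t\le T$, coincide there. Hence $u$ solves \eqref{eq:WM}.
\end{proof}

\begin{remark}
The time $T$ above depends on $g$ only as an element of $\D^{s_0}_p$. So, by \eqref{eq:embed}, data in $\mathcal H^{s,p}_{FIO}\times\mathcal H^{s-1,p}_{FIO}$ with $s>s_*(p)$ give solutions in $\mathcal H^{s',p}_{FIO}\times\mathcal H^{s'-1,p}_{FIO}$ for all $s'<s$, on a common time interval. We prove persistence with no loss only in the Besov scale. We do not address the endpoint $s=s_*(p)$, or targets that are merely smooth.
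\end{remark}

\subsection{Additional results}
Theorem \ref{thm:main} and \eqref{eq:embed} give a nonlinear version of the estimates of Miyachi and Peral. The loss is necessary already for $\Gamma=0$.

\begin{corollary}
Let $p\in[1,\infty]$ and $s>\max(\frac np,\frac n2)$. Let $g\in B^s_{p,1}\times B^{s-1}_{p,1}$ satisfy the conditions on range and support in Theorem \ref{thm:main}. Then the solution with data $g$ satisfies
\[
u[\cdot]\in C\big([0,T];B^{s-2s(p)}_{p,1}\times B^{s-1-2s(p)}_{p,1}\big).
\]
\end{corollary}

Finally we prove sharpness. A wave packet of very high frequency is rotated according to the area that the rest of the solution sweeps out in the target along its light ray. The exponent $s_*(p)$ is the regularity needed to control this area.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For free waves $\phi_j$ with Schwartz data, set
\[
\mathcal T(\phi_1,\phi_2,\phi_3):=\Box^{-1}(\phi_1Q_0(\phi_2,\phi_3)).
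\]
This is the last component of a solution to the system $\Box u^1=\Box u^2=\Box u^3=0$, $\Box u^4=u^1Q_0(u^2,u^3)$. In the chart $u\mapsto(u,\sqrt{1-|u|^2})$, wave maps into $S^2$ satisfy $\Box u=-u\sum_{j=1}^2Q_0(u^j,u^j)$, up to terms of order five. So $-2\mathcal T$ is the first component of the third derivative of the flow at zero, in the directions $(\phi_1,0)$, $(0,\phi_2)$ and $(0,\phi_3)$. It thus suffices to show that the estimate
\begin{equation}\label{eq:tri}
\|\mathcal T(\phi_1,\phi_2,\phi_3)[T]\|_{\D^s_p}\lesssim\prod_{j}\|\phi_j[0]\|_{\D^s_p}
\end{equation}
implies $s\ge s_*(p)$. By trilinearity, we may use complex waves.

Let $w=e^{-it|D|}g_\mu$, where $\|g_\mu\|_2=1$ and $\hat g_\mu(\xi)$ is a multiple of $\psi(\xi_1/\mu,\xi'/\sqrt\mu)$, for a fixed $\psi\in C_c^\infty(\{1<\xi_1<2\})$. Let $v=\mathcal T(\phi_1,\phi_2,w)$. Green's formula gives
\[
\int_0^T\!\!\int_{\R^n}\phi_1Q_0(\phi_2,w)\bar w\,dx\,dt=\int_{\R^n}(\bar w\,\partial_tv-v\,\partial_t\bar w)(T,x)\,dx.
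\]
The spectrum of $w$ meets $O(1)$ sectors, and $\|w(0)\|_p\|w(T)\|_{p'}\lesssim1$ by \eqref{eq:kernel}. So \eqref{eq:tri} bounds the right-hand side by $C\mu\|\phi_1[0]\|_{\D^s_p}\|\phi_2[0]\|_{\D^s_p}$. On the left-hand side,
\[
Q_0(\phi_2,w)=-(\partial_t+\partial_1)\phi_2\,\partial_1w+O_{L^2}(\sqrt\mu),
\]
and $\mu^{-1}\bar w\,\partial_1w\,dx$ converges weakly to $ic\,\delta_{te_1}$ as $\mu\to\infty$, for some $c>0$. With $h_j(t):=\phi_j(t,te_1)$, we obtain
\begin{equation}\label{eq:area}
\Big|\int_0^Th_1h_2'\,dt\Big|\lesssim\|\phi_1[0]\|_{\D^s_p}\|\phi_2[0]\|_{\D^s_p}.
\end{equation}

Let $\phi_0=e^{it|D|}f$, where $\hat f\in C_c^\infty(B(e_1,\frac14))$ is non-negative and nonzero. Then $h_0(t):=\phi_0(t,te_1)$ is a nonzero Schwartz function with spectrum in $(1,3)$, so $\int_\R\bar h_0h_0'\ne0$. For a large constant $A$ and $1\le K\le\lambda T/(3A)$, set
\[
\phi(t,x):=\sum_{k=1}^K\phi_0\big(\lambda(t-t_k),\lambda(x-t_ke_1)\big),\qquad t_k:=\frac T3+\frac{kA}\lambda.
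\]
This wave focuses at $K$ points of the ray. Take $\phi_1=\bar\phi$ and $\phi_2=\phi$. The cross terms in \eqref{eq:area} sum to $O(K/A)$, so for large $A$ and $\lambda$ the left-hand side is $\gtrsim K$.

By \eqref{eq:kernel}, the part of the $k$-th term of $\phi(0)$ in the sector $\theta$ is bounded by
\[
C\lambda^{-m}\big(1+\lambda|\theta\cdot(x-x_k)|+\lambda^{1/2}|x-x_k|\big)^{-N},\qquad x_k:=t_k(e_1+\theta).
\]
Only $\theta$ near $e_1$ occur, so the numbers $\theta\cdot x_k$ are $\lambda^{-1}$-separated. Hence the sum over $k$ has $L^p$ norm $O(K^{1/p}\lambda^{-m-\frac{n+1}{2p}})$. The same holds for $\lambda^{-1}\partial_t\phi(0)$, and therefore $\|\phi[0]\|_{\D^s_p}\lesssim K^{1/p}\lambda^{\gamma(s)}$. Now \eqref{eq:area} gives
\[
K\lesssim K^{2/p}\lambda^{2\gamma(s)}.
\]
Taking $K=1$ and $K\eqsim\lambda$, and letting $\lambda\to\infty$, we find $\gamma(s)\ge\max(0,\frac12-\frac1p)$. This is the inequality $s\ge s_*(p)$.
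\end{proof}

\end{document}
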